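\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand\dd{\,\mathrm{d}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Quasirandom-forcing orientations of long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grzesik, I\v{l}kovi\v{c}, Kielak and Kr\'al' determined which orientations of cycles of length at most ten force quasirandomness of tournaments. They asked for a simple description for longer cycles, and whether the probability that a random orientation of an even cycle is quasirandom-forcing has a limit.

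We classify all but an exponentially small proportion of orientations of even cycles by a single inequality for a product of $3\times 3$ matrices, and we show that for no fixed $d$ do $d\times d$ matrices suffice for all orientations. We prove that the limit exists and equals $\kappa/4=0.216\ldots$, where $\kappa$ is the probability that the power series with independent standard Gaussian coefficients has no zero in $[0,4/\pi^2]$. We also prove that the proportion of orientations of a long path that are tournament anti-Sidorenko tends to $\kappa/2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A large combinatorial structure is quasirandom if its small substructures appear about as often as in a random structure. By the work of Chung, Graham and Wilson~\cite{ChuGW89}, two densities suffice to certify that a graph is quasirandom. In tournaments, whose quasirandomness was first studied by Chung and Graham~\cite{ChuG91}, one density can be enough. An oriented graph $H$ with $\|H\|$ edges is called \emph{quasirandom-forcing} if the quasirandom sequences are the only sequences of tournaments in which the homomorphism density of $H$ tends to $2^{-\|H\|}$. The quasirandom-forcing tournaments are known: they are the transitive ones on at least four vertices and one more on five vertices~\cite{BucLSS21,CorPS19,CorR17,Han23}.

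The picture for cycles is richer. Grzesik, Kr\'al', Lov\'asz and Volec~\cite{GKLV} showed that the cyclically oriented cycle of length $\ell$ is quasirandom-forcing exactly when $\ell\equiv2\pmod 4$. Grzesik, I\v{l}kovi\v{c}, Kielak and Kr\'al'~\cite{GIKK} ruled out all orientations of odd cycles, gave several necessary and several sufficient conditions for even cycles, and settled all lengths up to ten. They asked whether the quasirandom-forcing orientations have a simple description. They also asked~\cite[Problem 1]{GIKK} whether the probability $p_{2n}$ that a uniformly random orientation of the cycle of length $2n$ is quasirandom-forcing converges, and to what limit. For forcing when the host tournament is assumed to be regular, see~\cite{KKKLV}.

Related questions have been studied for paths. An oriented graph $H$ is \emph{tournament anti-Sidorenko} if its density in every tournament is at most $2^{-\|H\|}$. Sah, Sawhney and Zhao~\cite{SSZ} proved that directed paths have this property. He, Mani, Nie, Tung and Wei~\cite{HMNTW} studied its local version for paths and cycles, showed that almost all orientations of a path fail the opposite inequality, and conjectured that a $1/2-o(1)$ proportion of them are tournament anti-Sidorenko. Chen, Clemen and Noel~\cite{CCN} announced a disproof of this conjecture, obtained with Sharfenberg, and found exponentially many such orientations as evidence that the proportion is still positive. Chen and Lin~\cite{CL} proved the property for paths with $k$ changes of direction and at least $1665k+1454$ edges. Both families form an exponentially small proportion of all orientations.

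To describe our results, encode an orientation $C$ of a cycle of even length $\ell$ by signs $\eps_1,\ldots,\eps_\ell$, where $\eps_i=1$ if the $i$-th edge points forward and $\eps_i=-1$ otherwise. Set
\[
T_C(a,b)=\tr\prod_{i=1}^{\ell}
\begin{pmatrix}1&-\eps_ia&0\\ \eps_ia&0&-\eps_ib\\ 0&\eps_ib&0\end{pmatrix}
\]
and
\[\Omega=\left\{(a,b):\ 0\le a\le b,\ \ 0<a^2+b^2\le 4/\pi^2\right\}.\]
Our main result (Theorem~\ref{thm:main}) is the following classification.
\begin{quote}
\emph{For all but an exponentially small proportion of the $2^\ell$ orientations, $C$ is quasirandom-forcing if and only if $T_C<1$ on $\Omega$.}
\end{quote}
We also solve the problem on random orientations (Theorem~\ref{thm:limit}). If $\xi_0,\xi_1,\ldots$ are independent standard Gaussian variables, then
\[
\lim_{n\to\infty}p_{2n}=\frac14\;\PP\left(\sum_{j\ge0}\xi_jx^j\ne0\mbox{ for all }x\in\left[0,\frac4{\pi^2}\right]\right)=0.216\ldots
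\]
For paths, we obtain an exact criterion that applies whenever all short patterns appear about equally often (Theorem~\ref{thm:path}). It implies that the proportion of tournament anti-Sidorenko orientations tends to twice the above limit, i.e., to about $0.43$.

We do not classify every orientation, and we show that no test of the above kind can do so. For every $d$, there is an orientation that is not quasirandom-forcing even though the analogue of $T_C$ exceeds one for all non-zero skew-symmetric $d\times d$ matrices of norm at most $2/\pi$ (Theorem~\ref{thm:negative}).

Section~\ref{sec:prelim} sets up the operator notation, an expansion of densities, and the tournament limits that serve as witnesses. Section~\ref{sec:general} contains the deterministic conditions for orientations with evenly distributed patterns. The orientations that escape all tests of a fixed dimension are constructed in Section~\ref{sec:negative}. The classification and the limits are derived in Section~\ref{sec:class}, which does not depend on Section~\ref{sec:negative}, and Section~\ref{sec:concl} discusses what remains open.

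\section{Preliminaries}
\label{sec:prelim}

We work with tournament limits, as in~\cite{GIKK,GKLV}. A \emph{tournamenton} is a measurable function $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$, and the density of an oriented graph $H$ in $W$ is
\[t(H,W)=\int_{[0,1]^{V(H)}}\prod_{vw\in E(H)}W(x_v,x_w)\dd x_{V(H)}.\]
We write $W\equiv1/2$ if $W=1/2$ almost everywhere. In these terms, $H$ is quasirandom-forcing if $t(H,W)\ne2^{-\|H\|}$ whenever $W\not\equiv1/2$, and $H$ is tournament anti-Sidorenko if $t(H,W)\le2^{-\|H\|}$ for all $W$. Throughout the paper,
\[r=4/\pi^2=0.4052\ldots\]
We use two results from~\cite[Sections 2 and 4]{GIKK}; the first goes back to~\cite{GKLV}.

\begin{proposition}
\label{prop:radius}
For every tournamenton $W$, the integral operator on $L_2[0,1]$ with kernel $2W-1$ has norm at most $2/\pi$.
\end{proposition}

\begin{proposition}
\label{prop:both}
If $C$ is an oriented cycle and $t(C,W_1)<2^{-\|C\|}<t(C,W_2)$ for some tournamentons $W_1$ and $W_2$, then $C$ is not quasirandom-forcing.
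\end{proposition}

From now on, $P$ denotes an oriented path, $C$ an oriented cycle of even length, and $H$ either of the two. Unless stated otherwise, the edges are $1,\ldots,\ell$ in their natural order, and $\eps_1,\ldots,\eps_\ell$ are their signs. A \emph{segment} of $H$ consists of a positive even number of consecutive edges. In a cycle there are $\ell$ segments of length $\ell$, distinguished by their first edges. We define
\[\chi(I)=(-1)^{|I|/2}\prod_{i\in I}\eps_i
\qquad\mbox{and}\qquad
F_H(x)=\sum_{I}\chi(I)\,x^{|I|/2-1},\]
where $I$ ranges over segments. For a cycle, we also set $\gamma_C=(-1)^{\ell/2}\eps_1\cdots\eps_\ell$. The coefficients of $F_H$ have absolute value at most $\ell$, and so
\begin{equation}
|F'_H(x)|\le\frac{\ell}{(1-r)^2}\le3\ell\quad\mbox{and}\quad|F''_H(x)|\le\frac{2\ell}{(1-r)^3}\le10\ell\quad\mbox{for }x\in[0,r].
\label{eq:deriv}
\end{equation}

\subsection{Models and their expansions}

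A \emph{model} is a skew-adjoint Hilbert--Schmidt operator $A$ on a real Hilbert space with $\|A\|^2\le r$, together with a distinguished unit vector $e$. Let $J$ be the orthogonal projection on $\RR e$, and set
\[Z_P(A)=\Big\langle e,\prod_{i=1}^\ell(J+\eps_iA)\,e\Big\rangle
\qquad\mbox{and}\qquad
Z_C(A)=\tr\prod_{i=1}^\ell(J+\eps_iA).\]
By Proposition~\ref{prop:radius}, a tournamenton $W$ gives a model in which $A$ has kernel $2W-1$ and $e$ is the constant function one. This model satisfies $Z_H(A)=2^\ell t(H,W)$.

With respect to the decomposition $\RR e\oplus e^\perp$, every model can be written as
\begin{equation}
A=\begin{pmatrix}0&-g^*\\ g&B\end{pmatrix},
\label{eq:block}
\end{equation}
where $g=Ae$ and $B$ is skew-adjoint. The eigenvalues of $-B^2$ lie in $[0,r]$, and the positive ones have even multiplicity. The \emph{measure} of the model is the measure $\nu$ on $[0,r]$ that assigns to each eigenvalue of $-B^2$ the squared norm of the projection of $g$ on its eigenspace. The \emph{mass} of the model is $\|\nu\|=\|g\|^2$, where the norm of a measure is its total variation. The measure and the mass of a tournamenton are those of its model.

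For any complex measure $\nu$ on $[0,r]$, we write
\[\beta_j=\int x^{j-1}\dd\nu(x)\qquad\mbox{and}\qquad
Y_H(\nu)=\sum_{\mathcal I}\prod_{I\in\mathcal I}\chi(I)\beta_{|I|/2},\]
where $\mathcal I$ ranges over all families of pairwise edge-disjoint segments, including the empty one. The next lemma is a variant of the expansion in~\cite[Section 3]{GIKK}.

\begin{lemma}
\label{lm:expand}
Every model $A$ with measure $\nu$ satisfies
\[Z_P(A)=Y_P(\nu)\qquad\mbox{and}\qquad Z_C(A)=Y_C(\nu)+\gamma_C\tr(-B^2)^{\ell/2}.\]
\end{lemma}

\begin{proof}
Multiply out the operators $J+\eps_iA$ using \eqref{eq:block}. Each term assigns $\RR e$ or $e^\perp$ to every vertex, and the ends of a path are assigned $\RR e$. Consider two consecutive visits to $\RR e$, and let $I$ be the set of the $k$ edges between them. These edges contribute the factor $1$ if $k=1$, and the factor $-\langle g,B^{k-2}g\rangle\prod_{i\in I}\eps_i$ otherwise. The latter vanishes for odd $k$ and equals $\chi(I)\beta_{k/2}$ for even $k$. In a cycle there is one more term, in which all vertices are assigned $e^\perp$. It equals $\eps_1\cdots\eps_\ell\tr B^\ell=\gamma_C\tr(-B^2)^{\ell/2}$.
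\end{proof}

For $(a,b)\in\Omega$, the trace $T_C(a,b)$ is the value of $Z_C$ on the three-dimensional model with orthonormal basis $e,e_2,e_3$ and
\begin{equation}
Ae=ae_2,\qquad Ae_2=-ae+be_3,\qquad Ae_3=-be_2.
\label{eq:three}
\end{equation}
Writing $\delta_x$ for the unit mass at $x$, we obtain from Lemma~\ref{lm:expand} that
\begin{equation}
T_C(a,b)=Y_C(a^2\delta_{b^2})+2\gamma_Cb^\ell.
\label{eq:T}
\end{equation}
We next realize these models by tournamentons, up to a small error. The construction is a weighted carousel tournament whose vertices are placed unevenly on the circle.

\begin{lemma}
\label{lm:carousel}
For every $(a,b)\in\Omega$, there is a tournamenton $W_{a,b}\not\equiv1/2$ with measure $a^2\delta_{b^2}$ such that every oriented even cycle $C$ satisfies
\[2^\ell t(C,W_{a,b})=T_C(a,b)+\gamma_C\rho\]
for some $\rho\in[0,r^{\ell/2}]$. If $a^2+b^2\le1/4$, then $\rho=0$.
\end{lemma}

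\begin{proof}
Let $\lambda=\sqrt{a^2+b^2}$ and $c=\sqrt2a/\lambda\le1$. Equip $[0,2\pi]$ with the probability measure of density $(1+c\cos\theta)/(2\pi)$; its distribution function identifies this space with $[0,1]$. Let $W_{a,b}=(1+A)/2$, where
\[A(\theta,\theta')=\begin{cases}
2\lambda\sin(\theta-\theta')&\mbox{if }\lambda\le1/2,\\
\frac{\pi}{2}\lambda\operatorname{sgn}\sin(\theta-\theta')&\mbox{otherwise.}
\end{cases}\]
Note that $|A|\le1$. Set $u_k=\sqrt2\cos k\theta$ and $v_k=\sqrt2\sin k\theta$ for odd $k\ge1$. The Fourier expansion of $A$ is
\[A(\theta,\theta')=\sum_k\frac\lambda k\big(v_k(\theta)u_k(\theta')-u_k(\theta)v_k(\theta')\big),\]
where only $k=1$ appears in the first case and all odd $k$ appear in the second.

A product of two of the functions $u_k,v_k$ has period $\pi$, so its integral against $\cos\theta\dd\theta$ vanishes. Hence, these functions remain orthonormal for our measure. All of them are orthogonal to the constant function $e$, except that $\langle e,u_1\rangle=a/\lambda$. So $e$, $e_2=v_1$ and $e_3=(ae-\lambda u_1)/b$ are orthonormal, and they satisfy \eqref{eq:three}. The terms with $k\ge3$ act on the orthogonal complement of these three vectors. When present, they add $\gamma_C\rho$ to the trace, where $\rho=2\lambda^\ell(3^{-\ell}+5^{-\ell}+\cdots)\le r^{\ell/2}$.
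\end{proof}

\subsection{Measures of small mass}

We need to control $\log Y_H$ on a neighborhood of zero that does not shrink with $\ell$. The induction below is standard for independence polynomials, see~\cite{ScoS05}, and Chen and Lin~\cite{CL} use a version of it for initial parts of a path. For $S\subseteq E(H)$, define $Y_S$ in the same way as $Y_H$ but using only segments contained in $S$.

\begin{lemma}
\label{lm:ratio}
If $\nu$ is a complex measure on $[0,r]$ with $\|\nu\|\le1/100$, then $Y_S(\nu)\ne0$ for every $S\subseteq E(H)$, and
\[\left|\frac{Y_S(\nu)}{Y_{S\setminus\{i\}}(\nu)}-1\right|\le10\|\nu\|\qquad\mbox{for every }i\in S.\]
\end{lemma}

\begin{proof}
We use induction on $|S|$, starting from $Y_\emptyset=1$. It holds that
\[Y_S=Y_{S\setminus\{i\}}+\sum_{I:\;i\in I\subseteq S}\chi(I)\beta_{|I|/2}Y_{S\setminus I}.\]
By induction, $|Y_{S\setminus I}/Y_{S\setminus\{i\}}|\le(10/9)^{|I|-1}$. At most $2j$ segments of length $2j$ contain $i$, and $|\beta_j|\le r^{j-1}\|\nu\|$. So the quantity to be bounded is at most
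\[\|\nu\|\sum_{j\ge1}2jr^{j-1}\left(\frac{10}9\right)^{2j-1}=\frac{20/9}{(1-100r/81)^2}\,\|\nu\|\le10\|\nu\|.\]
In particular, $Y_S\ne0$.
\end{proof}

Delete the edges one by one and add up the principal logarithms of the ratios. This defines an analytic function $\Lambda_H=\log Y_H$ on the ball $\|\nu\|\le1/100$ with $|\Lambda_H|\le\ell$, which is real on real measures. Let $\partial_x$ denote the derivative in the direction $\delta_x$. As $\Lambda_H$ depends only on finitely many moments of $\nu$, its derivative in the direction of a measure $\mu$ is $\int\partial_x\Lambda_H\dd\mu(x)$. Finally, set
\[G_H(x,y)=\sum_{I\cap I'\ne\emptyset}\chi(I)\chi(I')\,x^{|I|/2-1}y^{|I'|/2-1},\]
where the sum is over ordered pairs of segments with a common edge. There are at most $(2j+2j')\ell$ such pairs of lengths $2j$ and $2j'$.

\begin{lemma}
\label{lm:hessian}
For all $x,y\in[0,r]$ and all $\nu$ with $\|\nu\|\le1/200$,
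\[\partial_x\Lambda_H(0)=F_H(x)\qquad\mbox{and}\qquad
\partial_x\partial_y\Lambda_H(\nu)=-G_H(x,y)+O(\ell\|\nu\|),\]
where the implicit constant is absolute.
\end{lemma}

\begin{proof}
We have $Y_H(0)=1$ and $\partial_xY_H(0)=F_H(x)$. The derivative $\partial_x\partial_yY_H(0)$ is the sum analogous to $G_H(x,y)$ over edge-disjoint pairs, so it equals $F_H(x)F_H(y)-G_H(x,y)$. This gives both formulas for $\nu=0$. By Cauchy's estimate on a polydisc of radius $1/600$, the third derivatives of $\Lambda_H$ in directions of norm one are at most $600^3\ell$ in absolute value on the ball $\|\nu\|\le1/200$. This gives the error term.
\end{proof}

\section{Analysis of balanced orientations}
\label{sec:general}

In this section, we treat orientations in which no short pattern is overrepresented. The \emph{windows} of length $h$ of $H$ are the $\ell$ words $\eps_{i+1}\cdots\eps_{i+h}$, where indices are taken modulo $\ell$ for both cycles and paths. We call $H$ \emph{$h$-balanced} if every word in $\{-1,1\}^h$ appears at most $(1+1/h)2^{-h}\ell$ times as a window. This implies that $\ell\ge2^{h-1}$. It also implies that the $L_1$-distance between the distribution of a random window and the uniform distribution is at most $2/h$, and so
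\begin{equation}
\left|\sum_{i=1}^\ell\prod_{j\in D}\eps_{i+j}\right|\le\frac{2\ell}h\qquad\mbox{for every non-empty }D\subseteq\{1,\ldots,h\}.
\label{eq:cancel}
\end{equation}

Like Chen and Lin~\cite{CL}, we consider tournamentons of small and of large mass separately. For their paths, the linear term of $\Lambda_H$ dominates when the mass is small. For a typical orientation, the linear term is only of order $\sqrt\ell\,\|\nu\|$, and we rely instead on the following concavity property.

\begin{lemma}
\label{lm:small}
There is $\tau_0\in(0,1/200]$ such that the following holds for all sufficiently large $h$ and all $h$-balanced $H$. If $\nu$ and $\nu'$ are non-negative measures on $[0,r]$ with $\|\nu\|+\|\nu'\|\le\tau_0$, then
\begin{gather}
\int F_H\dd\nu-\ell\|\nu\|^2\;\le\;\Lambda_H(\nu)\;\le\;\int F_H\dd\nu-\frac\ell4\|\nu\|^2,\label{eq:concave}\\
\Lambda_H(\nu+\nu')\;\le\;\Lambda_H(\nu)+\Lambda_H(\nu')-\frac\ell2\|\nu\|\|\nu'\|.\label{eq:subadd}
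\end{gather}
\end{lemma}

\begin{proof}
We first show that $G_H(x,y)/\ell\to1/(1-xy)$ as $h\to\infty$, uniformly in $h$-balanced $H$ and in $x,y\in[0,r]$. Fix $k$ and let $h\ge4k$. The pairs containing a segment longer than $2k$ contribute to $G_H/\ell$ at most
\[\sum_{\max\{j,j'\}>k}(2j+2j')r^{j+j'-2}\]
in absolute value, which tends to zero as $k\to\infty$. Split the other pairs into $O(k^3)$ classes according to the two lengths and the relative position. If $I\ne I'$, then $\chi(I)\chi(I')$ is, up to a sign determined by the class, the product of $\eps_i$ over the non-empty set $I\triangle I'$. By \eqref{eq:cancel}, such a class contributes at most $2/h+4k/\ell$; the second summand accounts for translates that do not fit in a path. The class with $I=I'$ and $|I|=2j$ contributes $(1+O(k/\ell))(xy)^{j-1}$. Letting $h\to\infty$ and then $k\to\infty$ proves the claim.

Choose $\tau_0$ so that the error term in Lemma~\ref{lm:hessian} is at most $\ell/4$ when $\|\nu\|\le\tau_0$. Since $1\le1/(1-xy)\le6/5$, for large $h$ we get
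\[-2\ell\le\partial_x\partial_y\Lambda_H(\mu)\le-\ell/2\qquad\mbox{whenever }\|\mu\|\le\tau_0.\]
Now \eqref{eq:concave} is Taylor's formula for $s\mapsto\Lambda_H(s\nu)$, and \eqref{eq:subadd} follows by integrating the mixed derivative of $(s,s')\mapsto\Lambda_H(s\nu+s'\nu')$ over $[0,1]^2$.
\end{proof}

For large mass, we use the non-negativity of tournamentons.

\begin{lemma}
\label{lm:large}
For every $\tau_1>0$ and every sufficiently large $h$ divisible by three, all $h$-balanced $H$ and all tournamentons $W$ of mass at least $\tau_1$ satisfy $2^\ell t(H,W)\le1/4$.
\end{lemma}

\begin{proof}
Let $A$ be the model of $W$ and $\tau$ its mass. For $w\in\{-1,1\}^h$, let $z(w)\ge0$ be the value of $Z_P(A)$ for the path $P$ with signs $w$. Choose $w$ uniformly at random. Averaging over $w_3,w_6,\ldots,w_h$ replaces the corresponding factors $J+w_iA$ by $J$, and so it turns $z(w)$ into $\prod_{j=1}^{h/3}(1-\tau w_{3j-2}w_{3j-1})$. Jensen's inequality gives
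\begin{equation}
\EE\sqrt{z(w)}\le\left(\frac{\sqrt{1+\tau}+\sqrt{1-\tau}}2\right)^{h/3}\le\left(1-\frac{\tau_1^2}8\right)^{h/3}.
\label{eq:sqrt}
\end{equation}

Let $z_i=z(\eps_{i+1}\cdots\eps_{i+h})$, except that $z_i=2^h$ if $H$ is a path and the window is one of the $h-1$ windows that wrap around its ends. Set $N=\lfloor\ell/(h+1)\rfloor$; for large $h$, we have $N\ge h$. For each $i$, the windows with indices $i+j(h+1)$, $0\le j<N$, are vertex-disjoint and leave at most $N+h\le2N$ edges uncovered. In the integral defining $2^\ell t(H,W)$, bound the factor $2W$ by $2$ for every uncovered edge and every edge of a wrapping window of a path. This yields
\[Z_H(A)\le4^N\prod_{j=0}^{N-1}z_{i+j(h+1)}.\]
We take the geometric mean over all $i$, and then use the AM--GM inequality, the assumption on $H$, and \eqref{eq:sqrt}:
\[Z_H(A)^{1/(2N)}\le2\prod_{i=1}^\ell z_i^{1/(2\ell)}\le\frac2\ell\sum_{i=1}^\ell\sqrt{z_i}
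\le4\left(1-\frac{\tau_1^2}8\right)^{h/3}+\frac{2h\,2^{h/2}}{\ell}.\]
As $\ell\ge2^{h-1}$, the right side is at most $1/2$ for large $h$.
\end{proof}

Set
\[\eta_\ell=8\sqrt\ell\,r^{\ell/4}.\]
We now fix $\tau_0$ as in Lemma~\ref{lm:small}, and we fix $h$ such that Lemma~\ref{lm:small} holds, Lemma~\ref{lm:large} holds with $\tau_1=\tau_0$, and every $\ell\ge2^{h-1}$ satisfies $\ell\ge1/\tau_0$ and $\eta_\ell\le1$. We say that $H$ is \emph{balanced} if it is $h$-balanced for this $h$. In particular, a balanced $H$ has at least $200$ edges. The next lemma turns a positive value of $F_H$ into a point of $\Omega$.

\begin{lemma}
\label{lm:gain}
Let $H$ be balanced and $0<\eta\le1$. If $F_H(x_0)\ge\eta$ for some $x_0\in[0,r]$, then $Y_H(a^2\delta_{b^2})\ge1+\eta^2/(18\ell)$ for some $(a,b)\in\Omega$.
\end{lemma}

\begin{proof}
Let $s=\eta/(6\ell)\le\tau_0$ and choose $x\in[s,r-s]$ with $|x-x_0|\le s$. Then $(\sqrt s,\sqrt x)\in\Omega$, and $F_H(x)\ge\eta/2$ by \eqref{eq:deriv}. By \eqref{eq:concave}, we have $\Lambda_H(s\delta_x)\ge s\eta/2-\ell s^2=\eta^2/(18\ell)$.
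\end{proof}

This is enough to classify all balanced paths.

\begin{theorem}
\label{thm:path}
A balanced oriented path $P$ is tournament anti-Sidorenko if and only if $F_P\le0$ on $[0,4/\pi^2]$.
\end{theorem}

\begin{proof}
If $F_P\le0$ on $[0,r]$, then $2^\ell t(P,W)\le1$ holds by Lemma~\ref{lm:expand} and \eqref{eq:concave} when the mass of $W$ is at most $\tau_0$, and by Lemma~\ref{lm:large} otherwise. If $F_P$ has a positive value on $[0,r]$, then Lemmas~\ref{lm:expand}, \ref{lm:carousel} and~\ref{lm:gain} give $(a,b)\in\Omega$ with $2^\ell t(P,W_{a,b})>1$.
\end{proof}

In a cycle, the trace term of Lemma~\ref{lm:expand} may compensate for a small positive value of $F_C$. We compare the two one eigenvalue at a time using \eqref{eq:subadd}, which is the reason why three dimensions suffice.

\begin{theorem}
\label{thm:sufficient}
A balanced orientation $C$ of an even cycle is quasirandom-forcing if
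\begin{itemize}
\item[(i)] $\gamma_C=-1$ and $F_C\le0$ on $[0,r]$, or
\item[(ii)] $T_C<1$ on $\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\ell=2n$, let $A\ne0$ be the model of a tournamenton, and let $\nu$ be its measure. We show that $Z_C(A)<1$. By Lemma~\ref{lm:large}, we may assume that $\|\nu\|\le\tau_0$. Since $T_C(0,b)=1+2\gamma_Cb^\ell$, we have $\gamma_C=-1$ in both cases, and so
\[Z_C(A)=Y_C(\nu)-\tr(-B^2)^n.\]
In case (i), the estimate \eqref{eq:concave} gives $Y_C(\nu)\le\exp(-\ell\|\nu\|^2/4)$. As $\nu$ and $B$ are not both zero, we get $Z_C(A)<1$.

Assume (ii). By \eqref{eq:T},
\begin{equation}
Y_C(s\delta_x)<1+2x^n\qquad\mbox{if }x>0,\ 0\le s\le x\mbox{ and }s+x\le r.
\label{eq:atom1}
\end{equation}
We first treat atoms with $s>x$. For $0<x\le\tau_0$, we apply \eqref{eq:concave} and \eqref{eq:atom1} with $s=x/8$ to get
\[\frac{xF_C(x)}8-\frac{\ell x^2}{64}\le2x^n\le\frac{\ell x^2}{64}.\]
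So $F_C(x)\le\ell x/4$, and by continuity this also holds for $x=0$. Now \eqref{eq:concave} gives $\Lambda_C(s\delta_x)\le\ell s(x-s)/4$ for $s,x\in[0,\tau_0]$, and therefore
\begin{equation}
Y_C(s\delta_x)<1\qquad\mbox{if }0\le x<s\le\tau_0.
\label{eq:atom2}
\end{equation}
If $B=0$, then $\nu=s\delta_0$ with $s>0$, and we are done by \eqref{eq:atom2}. So assume that $B\ne0$.

We next show that $\Delta(\mu)=\max\{0,Y_C(\mu)-1\}$ is subadditive on non-negative measures of total mass at most $\tau_0$. Since $\eta_\ell\le1$, we have $2r^n<1/(18\ell)$. Hence $F_C<1$ on $[0,r]$ by \eqref{eq:atom1} and Lemma~\ref{lm:gain}, and \eqref{eq:concave} yields $\Delta(\mu)\le\exp\|\mu\|-1\le2\|\mu\|$. Using \eqref{eq:subadd}, we obtain
\begin{align*}
Y_C(\mu+\mu')&\le(1+\Delta(\mu))(1+\Delta(\mu'))\exp(-\ell\|\mu\|\|\mu'\|/2)\\
&\le(1+\Delta(\mu)+\Delta(\mu'))(1+4\|\mu\|\|\mu'\|)\exp(-\ell\|\mu\|\|\mu'\|/2)\\
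&\le1+\Delta(\mu)+\Delta(\mu'),
\end{align*}
as claimed. By continuity, the subadditivity extends to countable sums.

Let $x_1,x_2,\ldots$ be the distinct positive eigenvalues of $-B^2$; there is at least one. Write $\nu=s_0\delta_0+\sum_{i\ge1}s_i\delta_{x_i}$. For $i\ge1$, choose a unit vector $v$ in the eigenspace of $x_i$ with $\langle g,v\rangle^2=s_i$. Then $s_i+x_i=\|Av\|^2\le r$. So \eqref{eq:atom1} and \eqref{eq:atom2} imply that $\Delta(s_i\delta_{x_i})<2x_i^n$ and $\Delta(s_0\delta_0)=0$. As each $x_i$ has multiplicity at least two,
\[Y_C(\nu)-1\le\sum_{i\ge1}\Delta(s_i\delta_{x_i})<2\sum_{i\ge1}x_i^n\le\tr(-B^2)^n,\]
i.e., $Z_C(A)<1$.
\end{proof}

Both sufficient conditions are necessary up to exponentially small errors.

\begin{theorem}
\label{thm:necessary}
Let $C$ be a balanced orientation of an even cycle that is quasirandom-forcing. Then $\gamma_C=-1$, $T_C<1+r^{\ell/2}$ on $\Omega$, and $F_C<\eta_\ell$ on $[0,r]$. In addition, either $T_C<1$ on $\Omega$, or $F_C(x)>0$ for some $x\in[1/8,r]$.
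\end{theorem}

\begin{proof}
The tournamenton $W_{1/4,1/4}$ has mass $1/16>\tau_0$, so $t(C,W_{1/4,1/4})<2^{-\ell}$ by Lemma~\ref{lm:large}. Since $C$ is quasirandom-forcing, Proposition~\ref{prop:both} implies that $t(C,W)<2^{-\ell}$ for every $W\not\equiv1/2$. The choice $W=W_{0,1/2}$ shows that $\gamma_C=-1$. In the notation of Lemma~\ref{lm:carousel}, we now have
\[2^\ell t(C,W_{a,b})=T_C(a,b)-\rho<1\qquad\mbox{for all }(a,b)\in\Omega.\]
So $T_C(a,b)<1+r^{\ell/2}$, and $Y_C(a^2\delta_{b^2})<1+3r^{\ell/2}$ by \eqref{eq:T}. Since $3r^{\ell/2}<\eta_\ell^2/(18\ell)$, Lemma~\ref{lm:gain} gives $F_C<\eta_\ell$ on $[0,r]$.

Suppose that $T_C(a,b)\ge1$ for some $(a,b)\in\Omega$. Then $\rho>0$, so $a^2+b^2>1/4$ and $b^2>1/8$. Moreover, $2^\ell t(C,W_{a,b})\ge1-\rho>1/4$, so $a^2<\tau_0$ by Lemma~\ref{lm:large}. Finally, $Y_C(a^2\delta_{b^2})>1$ by \eqref{eq:T}, and \eqref{eq:concave} yields $F_C(b^2)>0$.
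\end{proof}

\section{Negative results}
\label{sec:negative}

Some quasirandom-forcing orientations have density above $2^{-\ell}$ in all tournamentons $W\not\equiv1/2$. The alternating orientation is an example by Lemma~\ref{lm:expand}, as all its segments have $\chi(I)=1$. One might therefore hope that an arbitrary orientation is quasirandom-forcing exactly when $T_C\ne1$ on $\Omega$, or at least that larger matrices of a fixed size would suffice. In this section, we show that both hopes fail. All models here are finite-dimensional.

We first describe a model by a set, using an instance of the Markov--Krein correspondence~\cite{Ker98}. Let $x_1<\cdots<x_p$ be the eigenvalues of $-A^2$ whose eigenspaces are not orthogonal to $e$, and let $w_i>0$ be the squared norms of the projections of $e$ on them. Then
\begin{equation}
\sum_{i=1}^p\frac{w_i}{u-x_i}=\frac{\prod_{i=2}^p(u-y_i)}{\prod_{i=1}^p(u-x_i)}\qquad\mbox{with}\quad0\le x_1<y_2<x_2<\cdots<y_p<x_p,
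\label{eq:interlace}
\end{equation}
because the left side changes sign between consecutive poles and $\sum w_i=1$. Conversely, for every such interlacing sequence, the residues $w_i$ of the right side are positive and sum to one. Set $y_1=0$. The \emph{profile} of the model is the set $X=\bigcup_i[y_i,x_i]\subseteq[0,\|A\|^2]$, considered up to isolated points, and we write
\[q_k=\sum_{i=1}^p(x_i^k-y_i^k)=k\int_Xx^{k-1}\dd x.\]
The profile of a $d$-dimensional model consists of at most $d$ intervals. Every union $X$ of $s$ disjoint closed intervals of positive length in $(0,r]$ is the profile of a model of dimension $2s+1$ with $\|A\|^2=\max X$. To see this, take $x_1=0$, let $A$ consist of one zero block and $2\times2$ blocks with off-diagonal entries $\pm\sqrt{x_i}$, and choose $e$ with the weights $w_i$.

Let $m_k=\|A^ke\|^2$ and $M(u)=\sum_{k\ge0}m_ku^k$. By \eqref{eq:interlace}, we have $M(u)=\prod_i(1-y_iu)/(1-x_iu)$, and so $\log M(u)=\sum_{k\ge1}q_ku^k/k$. On the other hand, multiplying out $\langle e,A^{2k}e\rangle$ as in Lemma~\ref{lm:expand} gives $M(u)=1/(1-\sum_j\beta_ju^j)$. Hence,
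\begin{equation}
q_1=\beta_1,\qquad q_2=2\beta_2+\beta_1^2,\qquad q_3=3\beta_3+3\beta_1\beta_2+\beta_1^3.
\label{eq:q}
\end{equation}

The \emph{square} $A'$ of a model $A$ is the following model of the same dimension. Write $A$ as a direct sum of zero blocks and $2\times2$ blocks with off-diagonal entries $\pm\sqrt x$, and replace each $\sqrt x$ by $x$. Choose the distinguished vector $e'$ with the weights given by \eqref{eq:interlace} for the numbers $x_i^2$ and $y_i^2$. Then
\[\|A'\|=\|A\|^2,\qquad q'_k=q_{2k}\qquad\mbox{and}\qquad M'(u^2)=M(u)M(-u).\]
Taking square roots instead shows that every model of norm at most $r$ is isomorphic to a square.

Squaring corresponds to an operation on orientations. The \emph{folding} of the path with signs $\eps_1,\ldots,\eps_\ell$ is the path with signs
\[1,\ \eps_1,\ -1,\ \eps_2,\ 1,\ \eps_3,\ \ldots,\ \eps_\ell,\ (-1)^\ell.\]
The folding of an even cycle is given by the same sequence without its last term, and it has the same value of $\gamma$. Closely related operations appear in the construction of impartial digraphs by Zhao and Zhou~\cite{ZhaZ20} and in the work of Barekat and van Willigenburg~\cite{BarW} on ribbon Schur $Q$-functions.

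\begin{lemma}
\label{lm:fold}
If $\widehat H$ is the folding of $H$, then $Z_{\widehat H}(A)=Z_H(A')$ for every model $A$.
\end{lemma}

\begin{proof}
Let $K_i=J+(-1)^iA$. Expand both sides as multilinear polynomials in $\eps_1,\ldots,\eps_\ell$. Each coefficient factors over the stretches between the edges whose variables are absent from the monomial. So it suffices to show that
\begin{equation}
\langle e,K_iAK_{i+1}A\cdots AK_{i+j}e\rangle=\langle e',(A')^je'\rangle\qquad\mbox{for all }i,j\ge0,
\label{eq:run}
\end{equation}
and, for the monomial $\eps_1\cdots\eps_\ell$ of a cycle, that $\tr(K_0AK_1A\cdots K_{\ell-1}A)=\tr(A')^\ell$.

Expand the operators $K_i$ in \eqref{eq:run}, and recall that $\langle e,A^ke\rangle=0$ for odd $k$. The term without $J$ vanishes, and so does every term with at least two factors $J$, since consecutive ones are separated by an odd power of $A$. The terms with one factor $J$ sum to $\pm\sum_{k=0}^j(-1)^km_km_{j-k}$, where the sign is $(-1)^{j/2}$ for even $j$. This is zero for odd $j$ and $(-1)^{j/2}m'_{j/2}$ for even $j$, which proves \eqref{eq:run}. In the trace, every term containing $J$ vanishes for the same reason, and the remaining term is $(-1)^{\ell/2}\tr A^{2\ell}=\tr(A')^\ell$.
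\end{proof}

We next find an inequality that holds for unions of $d$ intervals but not for all profiles. The Lebesgue measure of $X$ is denoted by $|X|$.

\begin{lemma}
\label{lm:phi}
For every $d\ge1$, there exist $\alpha\in(0,1)$, $m\ge2$, a polynomial $\phi(x)=\sum_{j=0}^mc_j2^jx^{2^j-1}$ with all $c_j\ne0$ that is positive on $[0,\infty)$, and a finite union $X_0$ of compact intervals of positive length in $(0,\infty)$ such that
\[\int_{X_0}\phi<(1-\alpha)|X_0|^2\qquad\mbox{and}\qquad\int_X\phi\ge(1+\alpha)|X|^2\]
for every union $X$ of at most $d$ bounded intervals in $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $m=2d+2$. Some non-zero linear combination $\psi$ of the $m+1$ monomials $x^{2^j-1}$ has a multiple root at each of $1,\ldots,d+1$, as this imposes $m$ linear conditions. By Descartes' rule of signs, all $m+1$ coefficients are non-zero, these roots are double, and there is no other positive root. So we may assume that $\psi\ge0$ on $[0,\infty)$; then $\psi(0)>0$. Define $\lambda_i>0$ by $\psi(x)\sim12(x-i)^2/\lambda_i^2$ as $x\to i$, and let $L=\sum_i\lambda_i$ and $L'=L-\min_i\lambda_i$.

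For small $u$, the set $\{x\ge0:\psi(x)\le3u^2\}$ consists of one interval around each root $i$. This interval has length $(1+o(1))\lambda_iu$, and the integral of $\psi$ over it is $(1+o(1))\lambda_iu^3$. So the integral of $\psi$ over the sublevel set of measure $s$ is $(1+o(1))s^3/L^2$ as $s\to0$.

A union $X$ of $d$ intervals with $|X|=s<1/3$ misses $(i-1/3,i+1/3)$ for some root $i$. Among the sets of measure $s$ that miss this interval, the integral of $\psi$ is minimized by a sublevel set with the part around $i$ removed. Hence $\int_X\psi\ge(1-o(1))s^3/L'^2$ as $s\to0$. For every $s_0>0$, the ratio $\int_X\psi/|X|^2$ is bounded away from zero when $|X|\ge s_0$, since $\psi$ has finitely many roots and grows faster than linearly. The AM--GM inequality now shows that, as $\eta\to0$,
\[\frac1{|X|^2}\int_X(\psi+\eta)\ge(2-o(1))\frac{\sqrt\eta}{L'}\]
uniformly over unions $X$ of at most $d$ intervals with $|X|>0$. For the sublevel set $X_0$ of measure $L\sqrt\eta$, the left side equals $(2+o(1))\sqrt\eta/L$. As $L'<L$, a suitable multiple of $\psi+\eta$ with $\eta>0$ small has the required properties.
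\end{proof}

Folding lets us encode this inequality by a cycle.

\begin{theorem}
\label{thm:negative}
For every $d$, there is an orientation $C$ of an even cycle that is not quasirandom-forcing and satisfies $Z_C(A)>1$ for every model $A\ne0$ of dimension at most $d$.
\end{theorem}

\begin{proof}
Fix $\phi$, $\alpha$ and $X_0$ as in Lemma~\ref{lm:phi}. All implicit constants below depend only on $\phi$. Let $0<R\le R_0\le1/200$. Consider a model $A$ of any finite dimension with $\|A\|^2\le R_0$. Let $\nu$ be its measure, write its profile as $RX=\{Rx:x\in X\}$, and set $\Phi=\int_X\phi$. Since $x^{k-1}=O(\phi(x))$ on $[0,\infty)$ for $1\le k\le2^m$, we have
\begin{equation}
q_k=O(R^k\Phi)\quad\mbox{and}\quad q_{2k}\le2R_0q_k\qquad\mbox{for }1\le k\le2^m.
\label{eq:errors}
\end{equation}
By Lemma~\ref{lm:hessian} and \eqref{eq:q}, every oriented path $P$ with $k$ edges satisfies
\begin{align}
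\log Z_P(A)&=\int F_P\dd\nu-\frac12\iint G_P\dd\nu\dd\nu+O(k\beta_1^3)\nonumber\\
&=F_P(0)\beta_1+F'_P(0)\beta_2-\frac12G_P(0,0)\beta_1^2+O(kq_3).\label{eq:taylor}
\end{align}
In particular, $\log Z_P(A)=\pm(k-1)q_1+O(kq_2)$, with the plus sign if $P$ is alternating and with the minus sign if $P$ is directed.

For $j=0,\ldots,m$, let $N=2^j$ and take the path with $\lceil|c_j|R^{-N}\rceil+1$ edges that is alternating if $c_j>0$ and directed if $c_j<0$. Let $P_j$ be obtained by folding it $j$ times. Lemma~\ref{lm:fold} and the last estimate, applied to the model $A$ squared $j$ times, give
\[\log Z_{P_j}(A)=c_jR^{-N}q_N+O(q_N+R^{-N}q_{2N})=c_jN\int_Xx^{N-1}\dd x+O(R_0\Phi),\]
where we used \eqref{eq:errors}. Next, take a de Bruijn word of length $16$, i.e., a cyclic word containing every sign pattern of length four once, and repeat it to get a path $P_*$ with $k=\lceil2R^{-2}\rceil$ edges. Then $F_{P_*}(0)=O(1)$, $F'_{P_*}(0)=O(1)$ and $G_{P_*}(0,0)=k+O(1)$. So \eqref{eq:errors} and \eqref{eq:taylor} give
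\[\log Z_{P_*}(A)=-R^{-2}q_1^2+O(q_1+R^{-2}q_3)=-|X|^2+O(R_0\Phi).\]

Join $P_0,\ldots,P_m,P_*$ into a cycle $C_R$ using a new edge between each two consecutive paths. Subdivide one new edge if needed to make the length even, and orient the new edges so that $\gamma_{C_R}=1$. By Lemma~\ref{lm:ratio}, deleting the new edges changes $\log Y_{C_R}(\nu)$ by $O(\beta_1)=O(R\Phi)$. Therefore,
\[\log Y_{C_R}(\nu)=(1+O(R_0))\int_X\phi\;-\;|X|^2.\]
Fix $R_0$ so small that the factor $1+O(R_0)$ always lies strictly between $1/(1+\alpha)$ and $1+\alpha$. Fix $K$ with $r^{2^K}\le R_0$, and let $C$ be obtained by folding $C_R$ exactly $K$ times. We show that $C$ has the desired properties if $R$ is small.

Squaring a non-zero model of dimension at most $d$ exactly $K$ times gives a model $A\ne0$ of the same dimension with $\|A\|^2\le R_0$. If $|X|>0$, then $Y_{C_R}(\nu)>1$ by Lemma~\ref{lm:phi}. If $|X|=0$, then $\nu=0$ and $B\ne0$. In both cases $Z_{C_R}(A)>1$ by Lemma~\ref{lm:expand}. By Lemma~\ref{lm:fold}, the value of $Z_C$ on the original model is greater than one.

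On the other hand, for small $R$, take a model $A_R$ with profile $RX_0$ and $\|A_R\|^2=R\max X_0$, whose dimension $D\ge3$ does not depend on $R$. It satisfies $\log Y_{C_R}\le-\alpha^2|X_0|^2$, and the trace term in Lemma~\ref{lm:expand} is at most $DR\max X_0$. So $Z_{C_R}(A_R)<1$ for small $R$. Moreover, for small $R$, the model $A_R$ arises by squaring $K$ times a model $\widetilde A$ of norm at most $1/D$. Write $\widetilde A$ in an orthonormal basis in which all coordinates of its distinguished vector equal $D^{-1/2}$. The step function $W$ with $D$ equal parts and values $(1+D\widetilde A_{ij})/2$ is a tournamenton, and
\[2^{\|C\|}t(C,W)=Z_C(\widetilde A)=Z_{C_R}(A_R)<1.\]
Since $\gamma_C=1$, we also have $t(C,W_{0,1/2})>2^{-\|C\|}$. By Proposition~\ref{prop:both}, $C$ is not quasirandom-forcing.
\end{proof}

\section{Classification of almost all orientations}
\label{sec:class}

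In this section, the signs $\eps_1,\ldots,\eps_\ell$ are independent and uniform. Each word of length $h$ appears as a window $2^{-h}\ell$ times in expectation, and changing one sign changes this number by at most $h$. Since $h$ is fixed, the bounded differences inequality yields $c_0>0$ such that
\begin{equation}
\PP(H\mbox{ is not balanced})\le\exp(-c_0\ell)\qquad\mbox{for all large }\ell.
\label{eq:balanced}
\end{equation}
It remains to bound the probability that $C$ falls between Theorems~\ref{thm:sufficient} and~\ref{thm:necessary}. This requires an anticoncentration estimate at an exponentially small scale. We use Esseen's inequality~\cite{Ess66}, which states that every real random variable $V$ and every $u>0$ satisfy
\[\PP(|V|\le u)\le O(u)\int_{-1/u}^{1/u}\left|\EE\exp(\mathrm i\omega V)\right|\dd\omega\]
with an absolute implicit constant.

\begin{lemma}
\label{lm:anti}
There is $c_1>0$ such that, for all large even $\ell$, all $x\in[1/8,r]$ and all $u\ge\exp(-c_1\ell)$,
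\[\PP\big(|F_C(x)|\le u\;\big|\;\gamma_C=-1\big)=O(u)\]
with an absolute implicit constant.
\end{lemma}

\begin{proof}
Let $\ell=2n$, and set $\sigma_j=-\eps_{2j-1}\eps_{2j}$ and $\sigma'_j=-\eps_{2j}\eps_{2j+1}$ for $j\in\ZZ_n$. These $2n$ signs are uniformly distributed subject to having product one, and $\prod\sigma_j=\prod\sigma'_j=\gamma_C$. So, conditioned on $\gamma_C=-1$, the sequences $\sigma$ and $\sigma'$ are independent, and each is uniform among the sequences with product $-1$. The sign $\chi(I)$ of a segment is a product of consecutive entries of $\sigma$ or of $\sigma'$, depending on the parity of its first edge. Hence $F_C(x)$ is a sum of two independent copies of one random variable $V$. To describe $V$, take independent uniform signs $s_1,\ldots,s_n$, and set $s_{j+n}=-s_j$ and $\sigma_j=s_js_{j+1}$. Then
\[V=\sum_{j=1}^n\sum_{k=1}^ns_js_{j+k}x^{k-1}=-nx^{n-1}+\sum_{1\le j<k\le n}\theta_{k-j}s_js_k,\qquad\mbox{where }\theta_j=x^{j-1}-x^{n-j-1}.\]
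Note that $x^{j-1}/2\le\theta_j\le x^{j-1}$ for $1\le j<n/2$.

Let $1\le\omega\le2^{n/8}$, and let $m$ be the least positive integer with $\omega x^{m-1}\le1/8$. As $1/8\le x\le1/2$, we have $m\le n/8+5$ and $\omega x^{m-1}\ge1/64$. For large $n$, it follows that $1/128\le\omega\theta_m\le1/8$. Choose greedily a set $S$ of at least $n/40$ integers in $[1,n/4]$ such that the difference of any two is at least $8$ and is not $m$. Then $S$ and $S+m$ are disjoint subsets of $[1,n/2]$.

Condition on the signs with indices outside $S\cup(S+m)$, and apply the Cauchy--Schwarz inequality to the expectation over the signs indexed by $S+m$. This introduces an independent copy $\tilde s_j$ of each $s_j$ with $j\in S$, and it cancels all terms of $V$ with no index in $S$. Averaging over the signs indexed by $S+m$ then gives
\begin{equation}
|\EE\exp(\mathrm i\omega V)|^2\le\EE\prod_{k\in S}\left|\cos\Big(\omega\sum_{j\in S}\theta_{|k+m-j|}\zeta_j\Big)\right|,\qquad\mbox{where }\zeta_j=s_j-\tilde s_j.
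\label{eq:decouple}
\end{equation}
The right side does not depend on the signs that we conditioned on, so the bound also holds without the conditioning.

In the argument of the cosine indexed by $k$, the terms with $j<k$ have total absolute value at most $2\cdot\frac18\sum_{i\ge1}2^{-8i}<1/256$. Call $k$ \emph{good} if the sum of the terms with $j\ge k$ is at distance at least $1/128$ from $\pi\ZZ$. In that case, the factor indexed by $k$ is at most $\cos(1/256)$. Reveal the variables $\zeta_k$ in decreasing order of $k$. The choices $\zeta_k=0$ and $\zeta_k=2$ give sums that differ by $2\omega\theta_m\in[1/64,1/4]$, so at least one of them makes $k$ good. Thus each $k$ is good with conditional probability at least $1/4$, and the right side of \eqref{eq:decouple} is at most
\[\left(\frac34+\frac14\cos\frac1{256}\right)^{n/40}.\]

The left side of \eqref{eq:decouple} is the absolute value of the conditional characteristic function of $F_C(x)$. So there is $c_1>0$ such that this absolute value is at most $\exp(-c_1\ell)$ for $1\le|\omega|\le\exp(c_1\ell)$. For $u\ge\exp(-c_1\ell)$, the integral in Esseen's inequality is therefore at most $4$.
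\end{proof}

We can now prove the classification.

\begin{theorem}
\label{thm:main}
There is $c>0$ such that the following holds for every sufficiently large even $\ell$. With at most $\exp(-c\ell)2^\ell$ exceptions, an orientation $C$ of the cycle of length $\ell$ is quasirandom-forcing if and only if $T_C(a,b)<1$ for all $(a,b)\in\Omega$.
\end{theorem}

\begin{proof}
By \eqref{eq:balanced}, it suffices to count balanced exceptions. Let $\delta>0$ be given by $\delta^2=\max\{\eta_\ell,\exp(-c_1\ell)\}$; it is exponentially small in $\ell$. By Theorems~\ref{thm:sufficient} and~\ref{thm:necessary}, a balanced exception $C$ has $\gamma_C=-1$, satisfies $F_C\le\delta^2$ on $[0,r]$, and has $F_C(x_0)>0$ for some $x_0\in[1/8,r]$.

If $x_0>r-\delta$, then $|F_C(r)|\le3\ell\delta$ by \eqref{eq:deriv}. By Lemma~\ref{lm:anti}, this case has probability $O(\ell\delta)$. Otherwise, choose $y\in[0,\delta]$ such that $x=x_0+y$ is an integer multiple of $\delta$. By \eqref{eq:deriv},
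\[\delta^2\ge F_C(x)\ge2F_C(x_0)-F_C(x_0-y)-10\ell y^2\ge-11\ell\delta^2.\]
There are at most $1/\delta$ multiples of $\delta$ in $[1/8,r]$. By Lemma~\ref{lm:anti} and the union bound, this case also has probability $O(\ell\delta)$.
\end{proof}

Finally, we determine the limiting proportions. Let $f(x)=\sum_{j\ge0}\xi_jx^j$, where the $\xi_j$ are independent standard Gaussian variables, and let $\kappa$ be the probability that $f$ has no zero in $[0,4/\pi^2]$.

\begin{theorem}
\label{thm:limit}
The probability $p_{2n}$ that a random orientation of the cycle of length $2n$ is quasirandom-forcing tends to $\kappa/4$. The probability that a random orientation of the path with $\ell$ edges is tournament anti-Sidorenko tends to $\kappa/2$. Moreover, $0.8651<\kappa<0.8672$.
\end{theorem}

\begin{proof}
Let $S_j$ be the coefficient of $x^{j-1}$ in $F_H$. The signs $\chi(I)$ of distinct segments shorter than $\ell$ are orthonormal random variables with mean zero. Fix $k$. Up to a bounded error, the vector $(S_1,\ldots,S_k)$ is the sum over $i=1,\ldots,\ell-2k$ of the vectors of signs of the $k$ shortest segments starting with the edge $i$. These vectors form a bounded stationary $2k$-dependent sequence. They do not involve $\eps_\ell$, so in the case of a cycle they are independent of $\gamma_C$. By the central limit theorem for finitely dependent sequences~\cite{HoeR48}, the vector $\ell^{-1/2}(S_1,\ldots,S_k)$ converges in distribution to $(\xi_0,\ldots,\xi_{k-1})$, and it is asymptotically independent of $\gamma_C$.

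We have $\EE S_j^2\le\ell$ for $j<\ell/2$, and the coefficient with $j=\ell/2$, if there is one, is at most $\ell$ in absolute value. So
\[\EE\max_{x\in[0,r]}\Big|\ell^{-1/2}\sum_{j>k}S_jx^{j-1}\Big|\le\frac{r^k}{1-r}+o(1),\]
and the same bound holds for the tail of $f$. It follows that $\ell^{-1/2}\max F_H$ converges in distribution to $\max f$ and is asymptotically independent of $\gamma_C$; here and below, maxima are over $[0,r]$. The variable $\max f$ has no atoms, as it is the sum of $\xi_0$ and a variable independent of $\xi_0$. By symmetry, $\PP(\max f\le0)=\kappa/2$.

The statement for paths now follows from Theorem~\ref{thm:path} and \eqref{eq:balanced}. For cycles, Theorems~\ref{thm:sufficient} and~\ref{thm:necessary} together with \eqref{eq:balanced} give
\[\PP(\gamma_C=-1,\ \max F_C\le0)-o(1)\;\le\;p_\ell\;\le\;\PP(\gamma_C=-1,\ \max F_C\le\eta_\ell)+o(1),\]
and both bounds tend to $\kappa/4$.

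It remains to estimate $\kappa$. Let $N$ be the number of zeros of $f$ in $[0,r]$. The real zeros of $f$ have density $1/(\pi(1-x^2))$ on $(-1,1)$, see~\cite{EdeK95}, and so
\[\EE N=\frac{\artanh r}\pi=0.13685\ldots\]
Almost surely all zeros in $[0,r]$ are simple, since a multiple zero requires $-\xi_0$ to be one of the finitely many critical values of $f-\xi_0$ on this interval. So $N$ is almost surely odd exactly when $f(0)f(r)<0$. The Gaussian variables $f(0)$ and $f(r)$ have correlation $\sqrt{1-r^2}$, and hence
\[\PP(N\mbox{ is odd})=\frac{\arcsin r}\pi=0.13282\ldots\]
The bounds on $\kappa$ follow from $\PP(N\mbox{ is odd})\le1-\kappa\le\big(\EE N+\PP(N\mbox{ is odd})\big)/2$.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

It was observed in~\cite{GIKK} that, for lengths up to eight, quasirandom-forcing is decided by $\gamma_C$ and the density of $C$ in the transitive tournamenton. For long cycles, no finite list of tournamentons comes close to doing so. Fix finitely many tournamentons $W\not\equiv1/2$. Almost every orientation with $\gamma_C=-1$ has density below $2^{-\ell}$ in all of them: this follows from Lemma~\ref{lm:large} for those of positive mass and from Lemma~\ref{lm:expand} for those of mass zero. By Theorem~\ref{thm:limit}, the orientations that pass all these tests without being quasirandom-forcing form a proportion of at least $1/2-\kappa/4-o(1)$, which exceeds $0.28$ for large $\ell$.

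The real zeros of $f$ form a Pfaffian point process, see Matsumoto and Shirai~\cite{MatS13}, so $\kappa$ is a gap probability of such a process. We do not know a closed form for it.

The alternating orientation is an exception in Theorem~\ref{thm:main} for every even length, so the proportion of exceptions cannot decay faster than exponentially. Theorem~\ref{thm:negative} shows more: the witnesses for the exceptional orientations can require arbitrarily large dimension, and in particular step tournamentons with arbitrarily many parts. We do not know whether these orientations can be classified even algorithmically.

\begin{problem}
Is there an algorithm that decides whether a given orientation of an even cycle is quasirandom-forcing?
\end{problem}

\end{document}
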